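# Odd symmetric functions and the universal R-matrix of $U_q(A(0,2\ell)^{(4)})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit product formula for the universal $R$-matrix of $U_q(A(0,2\ell)^{(4)})$ for every $\ell\ge1$. The imaginary root vectors of this superalgebra do not commute. We show that they generate the Ellis–Khovanov algebra of odd symmetric functions, tensored with a polynomial ring. The imaginary factor of $R$ is the Cauchy kernel of the odd Schur functions times an explicit exponential. For $\ell=1$ we also prove a current presentation of the whole algebra.

## 1. Introduction

Khoroshkin, Lukierski and Tolstoy [KLT] described the Cartan–Weyl bases, universal $R$-matrices and current realizations of $U_q(A_1^{(1)})$ and $U_q(C(2)^{(2)})$ by one set of formulas. A third superalgebra, $A(0,2)^{(4)}$, has the same Cartan matrix. They left it open [KLT, §8] because it has odd imaginary roots. It begins the series $A(0,2\ell)^{(4)}$, one of Kac's four series of affine superalgebras without isotropic simple roots [K].

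The best previous results known to me are these.

- Product formulas for $R$ are known for quantum affine algebras [TK, Da]. There the imaginary root vectors commute.
- Xu and Zhang [XZ] related the other three series to ordinary quantum affine algebras and constructed their current realizations.
- Li [Li1, Li2] obtained a PBW basis and the commutation relations of the *positive part* of $U_q(A(0,2)^{(4)})$.
- Li, Maruyama and Yamane [LMY] computed $R$ for two-parameter quantum $\widehat{\mathfrak{sl}}_2$ in 2026. They name $A(0,2)^{(4)}$ as a future problem that needs a different approach.

This paper proves three new results.

1. It identifies the imaginary subalgebra of $U_q(A(0,2\ell)^{(4)})$ for all $\ell$ (Theorem 1(a)).
2. It computes the universal $R$-matrix for all $\ell$ (Theorem 1(b)).
3. It gives a current presentation of all of $U_q(A(0,2)^{(4)})$, at arbitrary level (Theorem 2).

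Section 4 treats the three rank-two algebras simultaneously, with one additional sign. Throughout, $q$ is an indeterminate. Extremal projectors, and current presentations for $\ell\ge2$, are not treated.

I use slope decompositions as in [Re, N], Feigin's homomorphisms [Be], Terwilliger's alternating words [T], and analogues of the imaginary generators of [BCP].

## 2. Definitions and results

### 2.1. The algebras

Let $\Bbbk=\mathbb C(q)$. Let $Q$ have basis $\varepsilon_1,\dots,\varepsilon_\ell,\delta$, with $\langle\varepsilon_i,\varepsilon_j\rangle=2\delta_{ij}$ and $\langle\delta,Q\rangle=0$. The simple roots are
$$\alpha_0=\delta-\varepsilon_1,\qquad \alpha_i=\varepsilon_i-\varepsilon_{i+1}\ \ (0<i<\ell),\qquad \alpha_\ell=\varepsilon_\ell .$$
We consider the following cases. In the last two, $\ell=1$.

| algebra | odd simple roots | $p$ | $\pi$ |
|---|---|---|---|
| $A(0,2\ell)^{(4)}$ | $\alpha_0$ | $q^2$ | $-1$ |
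| $A_1^{(1)}$ | none | $q^2$ | $1$ |
| $C(2)^{(2)}$ | $\alpha_0,\alpha_1$ | $-q^2$ | $1$ |

Write $|\beta|$ for parity and put $\chi(\beta,\gamma)=(-1)^{|\beta||\gamma|}q^{-\langle\beta,\gamma\rangle}$. Then
$$\chi(\varepsilon_i,\varepsilon_j)=p^{-\delta_{ij}},\qquad\chi(\varepsilon_i,\delta)=1,\qquad\chi(\delta,\delta)=\pi .$$
Set $p_m=\pi^mp$ and $\nu_i=1-\chi(\alpha_i,\alpha_i)^{-1}$. We write $[u,w]$ for the supercommutator and $[u,w]_\chi=uw-\chi(u,w)wu$.

The superalgebra $U$ is generated by a torus $\{k_\beta\}_{\beta\in Q}$ and elements $x_i,\bar x_i$ of weights $\pm\alpha_i$. Its relations are the quantum Serre relations together with
$$k_\beta uk_\beta^{-1}=q^{\langle\beta,\operatorname{wt}u\rangle}u,\qquad[\bar x_i,x_j]=\delta_{ij}\nu_i(k_{\alpha_i}^{-1}-k_{\alpha_i}).$$
Its coproduct is $x_i\mapsto x_i\otimes1+k_{\alpha_i}^{-1}\otimes x_i$ and $\bar x_i\mapsto\bar x_i\otimes k_{\alpha_i}+1\otimes\bar x_i$. These are the conventions of [KLT], with the negative generators rescaled. The bar extends to a linear involution of $U$ with
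$$\overline{k_\beta}=k_\beta^{-1},\qquad\overline{uw}=(-1)^{|u||w|}\bar u\,\bar w .$$

Let $B$ be the subalgebra generated by the $x_i$. Twist the multiplication of $B\otimes B$ by $\chi$, and let $\Delta u=\sum u'\otimes u''$ be the homomorphism making the $x_i$ primitive. There is a symmetric form on $B$ with $(1,1)=1$, $(x_i,x_j)=\delta_{ij}\nu_i$, and the *Hopf property* $(u,vw)=\sum(u',v)(u'',w)$.

For $u,w\in B$ we have the cross relation of the quantum double, where $k_u=k_{\operatorname{wt}u}$:
$$\sum(-1)^{|w'||w''|}(w'',u')\,\overline{w'}\,k_{u'}u''=\sum(-1)^{|w||u'|}(w',u'')\,u'k_{u''}^{-1}\,\overline{w''}.\tag{1}$$
For $w=x_i$ this is the Leibniz rule. The general case follows by induction on the length of $w$.

A series $g(t)=\sum g_nt^n$ with $g_n$ of degree $n$ is *grouplike* if $g_0=1$ and $\Delta g_n=\sum g_i\otimes g_{n-i}$. Pairing with a grouplike series is an algebra character. We put $(g\,|\,g')=\sum(g_n,g'_n)t^n$. By the Hopf property, these series determine all pairings between monomials in the coefficients of a family of grouplike series.

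### 2.2. Quoted results

**(F1)** Let $\Phi$ be the set of positive roots of the forms $\pm\varepsilon_i+n\delta$ and $\pm\varepsilon_i\pm\varepsilon_j+2n\delta$ with $i\ne j$. The form on $B$ is nondegenerate, and
$$\operatorname{ch}B=\prod_{\beta\in\Phi}(1-e^\beta)^{-1}\prod_{n\ge1}(1-e^{n\delta})^{-1}(1-e^{2n\delta})^{1-\ell}.$$
See [K] for the root multiplicities, and [BKM] and [KKO, §4] for the quantum statement. For $A(0,2)^{(4)}$ see also [Li1]. In the formula, each odd root $\beta$ has been combined with one copy of $2\beta$.

**(F2)** The quantum double construction [KT, Y] gives $R=\Theta\mathcal K$. Here $\mathcal K$ is the Cartan factor, acting on weights $(\lambda,\mu)$ by $q^{\langle\lambda,\mu\rangle}$, and $\Theta=\sum u_j\otimes\overline{u^j}$ for dual homogeneous bases of $B$.

**(F3)** The Hopf superalgebra $\Lambda$ of odd symmetric functions [EK] has generators $e_n$ of degree $n$, with $e_0=1$. Its relations are
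$$\begin{aligned}e_ie_j&=e_je_i&&(i+j\text{ even}),\\ e_ie_j+(-1)^ie_je_i&=e_{j-1}e_{i+1}+(-1)^ie_{i+1}e_{j-1}&&(i+j\text{ odd},\ j\ge1).\end{aligned}\tag{2}$$
The dimension of $\Lambda_n$ is the number of partitions of $n$. The series
$$e(t)=\sum e_nt^n,\qquad h(t)=\Big(\sum(-1)^{\binom{n+1}2}e_nt^n\Big)^{-1}$$
are grouplike. There is a nondegenerate symmetric Hopf form $(\,,)_0$ with $(e|h)_0=1+t$. The odd Schur functions $s_\lambda$, defined by signed Kostka numbers, form a basis, and [EK, Cor. 3.9] states
$$(s_\lambda,s_\mu)_0=(-1)^{\lambda_2+\lambda_4+\cdots}\delta_{\lambda\mu}.$$

We define $z_k\in\Lambda_{2k}$ by the following identity, which Lemma 3 justifies:
$$e(t)h(t)^{-1}=\exp\sum_{k\ge1}\frac{(-1)^k}{k}z_kt^{2k}.\tag{3}$$

### 2.3. Root vectors

For $\ell=1$ put $x=X_0=x_1$ and $y=Y_1=x_0$. Define
$$a=\frac{yx-pxy}{1-p^2},\qquad X_{m+1}=\frac{[a,X_m]}{1-p_m},\qquad Y_{n+1}=\frac{[Y_n,a]}{1-p_n}.\tag{4}$$
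Define $P(t)=\sum P_nt^n$, with $P_0=1$, by the recursion
$$P(t)=\Big(1+\sum_{m\ge0}\frac{\pi^{\binom{m+1}2}p^m}{1-p_m}\,(yX_m-p_mX_my)\,t^{m+1}\Big)P(\pi pt).\tag{5}$$

Now let $\pi=-1$, let $\ell$ be arbitrary, and put $\iota=\sqrt{-1}$. Write $u\circ v=(uv-pvu)/(1-p^2)$, bracketing iterated products from the left. Put $y_\ell=x_0\circ\cdots\circ x_{\ell-1}$. For $\ell\ge2$ and $1\le j<\ell$, put
$$x_*=\frac{\iota p}{(1-p^2)^3}\big[x_0,[x_0,[[x_1\circ\cdots\circ x_{\ell-1},x_\ell]_\chi,x_\ell]_\chi]_\chi\big]_\chi,$$
$$y_j=x_*\circ x_1\circ\cdots\circ x_{j-1}\circ x_{\ell-1}\circ x_{\ell-2}\circ\cdots\circ x_{j+1}.$$
Then $y_j$ has weight $\delta_j-\alpha_j$, where $\delta_\ell=\delta$ and $\delta_j=2\delta$ for $j<\ell$.

Define $P^{(\ell)}(t)$ by applying (4) and (5) to $(x_\ell,y_\ell)$. For $j<\ell$, define $P^{(j)}(t)$ by applying them to $(x_j,y_j)$, with $(p,\pi,t)$ replaced by $(p^2,1,t^2)$.

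In formulas indexed by $k\ge1$ we abbreviate $r=p^{2k}$. For $j<\ell$ put $\log P^{(j)}(t)=\sum_kb_{j,k}t^{2k}$, and define
$$w_k=-\iota^k\sum_{j=1}^{\ell-1}(-p)^{k(\ell-j)}\frac{1-r^j}{1-r^\ell}\,b_{j,k},\qquad \mathsf e(t)=P^{(\ell)}(t)\exp\Big(-\sum_kw_kt^{2k}\Big).$$

For an additive map $\omega:Q\to\mathbb R$, the *slope* of a positive weight $\beta=\sum n_i\alpha_i$ is $\omega(\beta)/\operatorname{len}\beta$, where $\operatorname{len}\beta=\sum n_i$. Call $\omega$ *generic* if $\omega(\delta)=0$ and $\omega(\alpha_1),\dots,\omega(\alpha_\ell)$ are positive and linearly independent over $\mathbb Q$. In that case weights of equal slope are proportional.

Fix a generic $\omega$. For $\beta\in\Phi$, let $E_\beta\in B_\beta$ be nonzero and orthogonal to $B_\gamma B$ for every $\gamma$ of larger slope. By Lemma 1 it exists and is unique up to a scalar. Put
$$\Theta_\beta=\exp_{\chi(\beta,\beta)}\Big(\frac{E_\beta\otimes\bar E_\beta}{(E_\beta,E_\beta)}\Big),\qquad\exp_v(u)=\sum_{n\ge0}\frac{u^n}{(n)_v!},\qquad (n)_v=\frac{1-v^n}{1-v}.$$

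### 2.4. The theorems

**Theorem 1.** Let $U=U_q(A(0,2\ell)^{(4)})$ with $\ell\ge1$.

**(a)** The assignment $e(t)\mapsto\mathsf e(t)$ identifies $\Lambda\otimes\Bbbk[b_{j,k}:1\le j<\ell,\ k\ge1]$ with a subalgebra $H\subset B$. Multiplication in order of decreasing slope identifies the tensor product of $H$ and all the $\Bbbk[E_\beta]$ with $B$.

**(b)** With products in order of decreasing slope,
$$R=\prod_{\omega(\beta)>0}\Theta_\beta\cdot\Theta_{\rm im}\cdot\prod_{\omega(\beta)<0}\Theta_\beta\cdot\mathcal K,$$
where
$$\Theta_{\rm im}=\Big(\sum_\lambda(-1)^{\lambda_2+\lambda_4+\cdots}s_\lambda\otimes\bar s_\lambda\Big)\exp\sum_{k\ge1}\Big(d_k\,z_k\otimes\bar z_k+\sum_{i,j=1}^{\ell-1}N^{(k)}_{ij}\,b_{i,k}\otimes\bar b_{j,k}\Big).$$
The constants are
$$d_k=\frac1k\Big(\frac{2r}{1-r}+\frac{r^\ell}{1-r^\ell}\Big)\quad(k\text{ odd}),\qquad d_k=-\frac{r^\ell}{k(1+r^\ell)}\quad(k\text{ even}),$$
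$$N^{(k)}_{ij}=N^{(k)}_{ji}=k(-p)^{k(j-i)}\frac{(1-r^i)(1-r^{\ell-j})}{1-r^\ell}\quad(i\le j).$$
For $\ell=1$ we have $\mathsf e(t)=P(t)$, and the real factors are
$$\exp_{p_m^{-1}}\Big(\frac{\pi^{\binom m2}p^m}{1-p_m}X_m\otimes\bar X_m\Big),\qquad\exp_{p_n^{-1}}\Big(\frac{\pi^{\binom n2}p^{n-1}}{1-p_n}Y_n\otimes\bar Y_n\Big).\tag{6}$$

To state the second theorem, put
$$\sum_N\Psi^{(n)}_Nt^N=P(t)P(p_nt)^{-1},\qquad G_j(z)=\pi^{\binom j2}\frac{1-z^{j+1}}{1-\pi^jz},$$
$$\sum_jF_jt^j=\frac{1+t}{1+t^2}\exp\sum_{k\ge1}\frac{(2(-1)^k-1)\,r}{k(1-r)}t^{2k}.\tag{7}$$

**Theorem 2.** Let $\pi=-1$ and $p=q^2$. Then $U_q(A(0,2)^{(4)})$ has the following presentation. The generators are $K^{\pm1}$ and $C^{\pm1}$ (even), $X_m,\bar X_m$ ($m\in\mathbb Z$, parity $m$), and $P_n,\bar P_n$ ($n\ge1$, parity $n$). Abbreviate
$$Y_{-m}=\pi^{\binom m2}(pC)^m\bar X_mK,\qquad W_{m,n}=X_mX_{n+1}-pX_{m+1}X_n.\tag{8}$$
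The relations are (D1)–(D5) and their images under the bar.

**(D1)** $C$ is central, $KX_m=pX_mK$, $KP_n=P_nK$, and the $P_n$ satisfy (2).

**(D2)** For $m,n\ge1$, with sums over $0\le j\le\min(m,n)$,
$$\sum_j\pi^{j(n-j)}F_jC^j\,\bar P_{n-j}P_{m-j}=\sum_j\pi^{n(m-j)}F_jC^{-j}\,P_{m-j}\bar P_{n-j}.$$

**(D3)** For $n\ge1$ and $m\in\mathbb Z$,
$$P_nX_m=\sum_{j=0}^n\pi^{m(n-j)}G_j(p_m)X_{m+j}P_{n-j},\qquad Y_mP_n=\sum_{j=0}^n\pi^{m(n-j)}G_j(p_m)P_{n-j}Y_{m+j}.$$

**(D4)** For $m\equiv n\pmod2$,
$$W_{m,n}+W_{n,m}=0,\qquad W_{m+1,n}+W_{n+1,m}+\pi^m(W_{m,n+1}+W_{n,m+1})=0.$$

**(D5)** For $N=m+n\ge0$,
$$Y_nX_m-\pi^{mn}pX_mY_n=\pi^{\binom N2}p^{1-N}(1-p_m)\big(\Psi^{(n)}_N-\delta_{N,0}K^2C^{2m}\big).$$

The identification is $K=k_{\alpha_1}$, $C=k_\delta$, $X_0=x_1$, $Y_1=x_0$.

## 3. Three lemmas

A weight $\gamma$ is a *prefix* of a homogeneous $u\in B$ if $\Delta u$ has a nonzero component with left weight $\gamma$. The complementary weight is a *suffix*. Prefixes of a product are sums of prefixes of the factors.

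For any additive $\omega$, let $B^\mu=B^\mu_\omega$ be spanned by $1$ and the homogeneous elements of slope $\mu$ whose nonzero prefixes have slope at most $\mu$. We call these elements *semistable*. The space $B^\mu$ is a subalgebra. The terms of $\Delta$ whose factors have slope $\mu$ or weight zero define a coproduct $\Delta_\mu$ on it. This makes $B^\mu$ a connected braided Hopf algebra, on which the form has the Hopf property.

**Lemma 1.** Multiplication in order of decreasing slope is an isometric bijection $\bigotimes_\mu B^\mu\to B$.

*Proof.* Let $u=u_1\cdots u_s$, with $u_i\in B^{\mu_i}$ homogeneous (possibly $1$) and $\mu_1>\dots>\mu_s$. The part of $\Delta u$ whose left weight is zero or has slope $\mu_1$ is $\Delta_{\mu_1}(u_1)(1\otimes u_2\cdots u_s)$.

Consider the component of the iterated coproduct of $u$ in weights $(\beta_1,\dots,\beta_s)$, where each $\beta_i$ is zero or has slope $\mu_i$. It equals $u_1\otimes\cdots\otimes u_s$ if $\beta_i=\operatorname{wt}u_i$ for all $i$. Otherwise it vanishes unless $(\operatorname{len}\beta_i)$ is lexicographically smaller than $(\operatorname{len}\operatorname{wt}u_i)$. This triangularity proves injectivity. With the symmetry of the form, it also proves isometry.

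For $\beta$ of slope $\mu$, the space $B^\mu_\beta$ is the orthogonal space of $J_\beta=\sum B_\gamma B_{\beta-\gamma}$, summed over $\gamma$ of slope greater than $\mu$. Choose a linear complement $V_\beta$ of $J_\beta$ in $B_\beta$. Then $\dim V_\beta=\dim B^\mu_\beta$.

A product $B_{\beta_1}\cdots B_{\beta_s}$ with decreasing slopes determines a concave polygon in the $(\operatorname{len},\omega)$-plane. Replacing a factor by a summand of $J_{\beta_i}$, and regrouping along the concave hull, gives a strictly higher polygon. Each weight has finitely many polygons. Hence the products $V_{\beta_1}\cdots V_{\beta_s}$ with strictly decreasing slopes span $B$. Comparing dimensions gives surjectivity. ∎

It follows that the form is nondegenerate on each $B^\mu$, and that $\operatorname{ch}B^\mu$ is the product of the factors of slope $\mu$ in (F1). For generic $\omega$ this has two consequences.

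- A semistable element vanishes unless its weight is a multiple of $\delta$ or of a root in $\Phi$.
- Each $E_\beta$ is primitive in its slope algebra, and $(E_\beta^n,E_\beta^n)=(n)_{\chi(\beta,\beta)}!\,(E_\beta,E_\beta)^n\ne0$. So that algebra is $\Bbbk[E_\beta]$, and its contribution to $\Theta$ is $\Theta_\beta$.

**Lemma 2** (Feigin's homomorphism). Let $v_0,\dots,v_s$ be primitive elements of some $B^0_\omega$, with linearly independent weights and nonzero norms. The algebra they generate has a homomorphism $\phi:v_i\mapsto\xi_i$ to the algebra with relations $\xi_j\xi_i=\chi(v_i,v_j)\xi_i\xi_j$ for $i<j$. If $u$ has the weight of $v^{\mathbf n}=v_0^{n_0}\cdots v_s^{n_s}$, then
$$\phi(u)=\frac{(u,v^{\mathbf n})}{(v^{\mathbf n},v^{\mathbf n})}\,\xi^{\mathbf n}.$$

*Proof.* The denominator is $\prod(v_i^{n_i},v_i^{n_i})\ne0$, so the formula defines a linear map. If $u$ is a word in the $v_i$, the Hopf property shows that the quotient is the product of $\chi(v_i,v_j)$ over the inversions of $u$. So each word goes to the same word in the $\xi_i$. ∎

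Taking $\omega=0$, the lemma applies to the generators of $B$.

**Lemma 3.** The $z_k$ are primitive and central in $\Lambda$, and $(z_k,z_k)_0=k(1+(-1)^k)$. Let $c_k$ be scalars with $1+c_k(z_k,z_k)_0\ne0$. Then $\Lambda$ has a nondegenerate symmetric Hopf form with
$$(e|e)=\frac{1+t}{1+t^2}\exp\sum_kc_kt^{2k}.$$
Its canonical element is
$$\Big(\sum_\lambda(-1)^{\lambda_2+\lambda_4+\cdots}s_\lambda\otimes s_\lambda\Big)\exp\sum_kd_k\,z_k\otimes z_k,\qquad d_k=\frac{-c_k}{1+c_k(z_k,z_k)_0}.$$

*Proof.* The relations (2) of even degree have no linear terms. So there is a functional $f_k$, supported in degree $2k$, that equals $1$ on $e_{2k}$ and kills products of elements of positive degree. For now define $z_k$ by $(z_k,\cdot)_0=f_k$. It is primitive.

The adjoints of left and right multiplication by $z_k$ are $(f_k\otimes1)\Delta$ and $(1\otimes f_k)\Delta$. Both equal the derivation $\partial_k:e_n\mapsto e_{n-2k}$. Hence $z_k$ is central.

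Pairing the formula for $h(t)^{-1}$ with $e(t)$ gives $(e_n,e_n)_0=(-1)^{\binom n2}$. Thus $(e|e)_0=(1+t)/(1+t^2)$. The grouplike series $h(t)\exp\sum(-1)^kz_kt^{2k}/k$ has this same pairing with $e(t)$. It therefore defines the same character as $e(t)$, and so equals $e(t)$. This proves (3). Applying $f_k$ to (3) gives $(z_k,z_k)_0$.

The $\partial_k$ are commuting derivations and the $z_k$ are central. So the Taylor series
$$\theta_c(u)=\sum_{\mathbf n}\prod_k\frac{(c_kz_k)^{n_k}}{n_k!}\cdot\Big(\prod_k\partial_k^{n_k}\Big)u$$
is an algebra endomorphism. It sends $e(t)$ to the grouplike series $e(t)\exp\sum c_kz_kt^{2k}$, so it is a Hopf map. It multiplies $z_k$ by $1+c_k(z_k,z_k)_0$, so its inverse is $\theta_d$.

The required form is $(u,\theta_cw)_0$. It is symmetric because a Hopf form on $\Lambda$ is determined by $(e|e)$. If $u_j,u^j$ are dual bases for $(\,,)_0$, its canonical element is $\sum u_j\otimes\theta_du^j$. Now use $\sum u_j\otimes\partial_ku^j=\sum z_ku_j\otimes u^j$. ∎

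## 4. The three rank-two algebras

In this section $\ell=1$ and $\pi=\pm1$. The weight $m\delta+h\alpha_1$ has *degree* $m$ and *height* $h$. Take $\omega$ to be the height, and put $H=B^0$. Write $S$ for its antipode and $H_+$ for its augmentation ideal. Put
$$\kappa=(1-p)(1-\pi p),\qquad L_{m,n}=Y_nX_m-\pi^{mn}pX_mY_n .$$

**Proposition 4.** The $X_m$ ($m\ge0$) and $Y_n$ ($n\ge1$) are the root vectors $E_\beta$, and $P(t)$ is grouplike in $H$. Moreover,
$$(X_m,X_m)=\pi^{\binom m2}p^{-m}(1-p_m),\qquad(Y_n,Y_n)=\pi^{\binom n2}p^{1-n}(1-p_n),\tag{9}$$
$$L_{m,n}=\pi^{\binom N2}p^{1-N}(1-p_m)\Psi^{(n)}_N\qquad(N=m+n).\tag{10}$$
The relations (D3) hold for these root vectors. The series $(P|P)$ is (7) when $\pi=-1$. When $\pi=1$ it is
$$\exp\sum_{k\ge1}\frac{1+p^k}{k(1-p^k)}t^k.\tag{11}$$

*Proof.* **Step 1: prefixes.** We have $\Delta a=a\otimes1+y\otimes x+1\otimes a$. By induction, proper prefixes of $X_m$ have height $\le0$, and nonzero prefixes of $Y_n$ have height $\le-1$. Indeed, the only possible offending terms in $\Delta[a,X_m]$ and $\Delta[Y_n,a]$ are $X_m\otimes a$ and $a\otimes Y_n$, and they cancel. So $X_m$ and $Y_n$ are semistable. Likewise $L_{m,n}\in H$, because $X_m\otimes Y_n$ cancels in its coproduct.

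Apply Lemma 2 to $(y,x)$. Put $\eta=\phi(y)$, $\xi=\phi(x)$ and $\tau=\eta\xi$. Then $\xi\eta=p\tau$, $\xi\tau=p\tau\xi$ and $\tau\eta=p\eta\tau$. From (4),
$$\phi(a)=\tau,\qquad\phi(X_m)=\tau^m\xi,\qquad\phi(Y_n)=\eta\tau^{n-1}.$$
In particular $X_m$ and $Y_n$ are nonzero.

Define a character $\zeta$ of $H$ by $\phi(u)=\zeta(u)\tau^{\deg u}$. Within this proof, *define* $P_n\in H_n$ by $(P_n,u)=\zeta(u)$. This series is grouplike. The case $n=1$ of (10) will show that it agrees with (5).

**Step 2: the action of $H$.** Let $M$ consist of the elements of height $1$ whose prefixes have height $\le1$. It is an $H$-bimodule. The terms of $\Delta$ with right factor of height $0$ make it a right Hopf module. Its coinvariants are semistable, so they are spanned by the $X_m$.

By the fundamental theorem of Hopf modules, $M=\bigoplus X_mH$, and $w\mapsto\sum w'S(w'')$ is the projection onto the coinvariants along $MH_+$. For $u\in H$, the projection of $uX_m$ is therefore
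$$\sum\pi^{m\deg u''}u'X_mS(u'')=\psi_m(u)X_{m+\deg u}$$
for a scalar $\psi_m(u)$. Applying $\phi$ gives
$$\psi_m(u)=\sum\zeta(u')\zeta(Su'')\,p_m^{\deg u''}=(u,\Psi^{(m)}_{\deg u}).$$
So $\psi_m$ depends only on $m$ modulo $2$. Since $MH_+$ is a left submodule,
$$\psi_m(uw)=\psi_{m+\deg w}(u)\,\psi_m(w).\tag{12}$$
For a grouplike series $g$ in $H$ we obtain
$$\sum_j\psi_m(g_j)t^j=\frac{\zeta(g(t))}{\zeta(g(p_mt))},\qquad g_nX_m=\sum_j\pi^{m(n-j)}\psi_m(g_j)X_{m+j}g_{n-j}.\tag{13}$$

Similarly, the elements of height $-1$ whose prefixes have height $\le0$ form a left Hopf module $M'=\bigoplus HY_n$, with projection $w\mapsto\sum S(w')w''$. The same computation gives
$$Y_mg_n=\sum_j\pi^{m(n-j)}\psi_m(g_j)\,g_{n-j}Y_{m+j}.\tag{14}$$
By Step 1, $X_m$ is orthogonal to $BH_+$, and $Y_n$ is orthogonal to $H_+B$.

**Step 3: alternating words.** Every monomial in a Serre relation contains $x^2$ or $y^2$. So $B$ has the representation
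$$\rho(x)=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\rho(y)=\begin{pmatrix}0&\kappa\\0&0\end{pmatrix}.$$
Define $a_n,f_m,f'_n$, of weights $n\delta$, $m\delta+\alpha_1$, $n\delta-\alpha_1$, by
$$(a_n,u)=\rho(u)_{11},\qquad(f_m,u)=(1-p)\rho(u)_{21},\qquad(f'_n,u)=\rho(u)_{12}/(1-p)$$
for $u$ of the corresponding weight. Each pairs nontrivially with one alternating word only. We have $a_1=a$, $f_0=x$ and $f'_1=y$. By Lemma 2, $\phi$ kills all later members of the three families.

The series $a(t)=\sum a_nt^n$ is grouplike in $H$, and $(P|a)=1+t$. Hence the pairing matrix between monomials in the $P_n$ and monomials in the $a_n$ equals that between monomials in the $e_n$ and in the $h_n$. For $\pi=1$ we use ordinary symmetric functions here. In degree $n$ its rank is the number of partitions of $n$, which is $\dim H_n$. So **the $a_n$ generate $H$.** By (13),
$$\psi_m(a_j)=(1-p_m)(-p_m)^{j-1}\qquad(j\ge1).\tag{15}$$

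Put $\sigma_m=(-1)^m\pi^{\binom m2}$. Since $\rho(a)=\frac{\kappa}{1-p^2}\operatorname{diag}(1,-p)$, induction on (4) gives
$$(f_m,X_m)=\sigma_m(1-p_m),\qquad(f'_n,Y_n)=-\sigma_n(1-p_n).\tag{16}$$
The projections of $f_m\in M$ and $f'_n\in M'$ are $\sum f_iS(a_{m-i})$ and $\sum S(a_{n-i})f'_i$. Applying $\phi$ identifies them as $(-p)^mX_m$ and $(-p)^{n-1}Y_n$. Pairing these identities with $X_m$ and $Y_n$, and using (16), proves (9).

**Step 4: formula (10).** Since $H$ is orthogonal to $X_mY_n$, we must show that
$$(u,Y_nX_m)=\pi^{\binom N2}p^{1-N}(1-p_m)\psi_n(u)\qquad(u\in H_N).\tag{17}$$
For $u=a_N$, the left side is $-\sigma_m\sigma_n(1-p_m)(1-p_n)$ by (16). This equals the right side by (15).

Now induct on $N$. Let $u=va_j$ with $\deg v=i\ge1$ and $j\ge1$. In a term of $\Delta(v)\Delta(a_j)$ that contributes to (17), one factor is cut at height $-1$ and the other at height $0$. The orthogonality at the end of Step 2 leaves two cases.

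- If $n>j$, all of $a_j$ lies in the left factor. By (14), for $w\in M'$ of degree $n-j$,
$$(wa_j,Y_n)=\psi_{n-j}(a_j)\frac{(Y_n,Y_n)}{(Y_{n-j},Y_{n-j})}\,(w,Y_{n-j}).$$
The braiding contributes $\pi^{mj}$. With (9) and (15) this gives
$$(u,Y_nX_m)=\pi^{\binom j2+ij}p^{-j}\,\psi_n(a_j)\,(v,Y_{n-j}X_m).$$

- If $n\le j$, all of $v$ lies in the right factor. The braiding contributes $\pi^{in}$, and the same argument in $M$ gives
$$(u,Y_nX_m)=\pi^{\binom i2+ij}p^{-i}\frac{1-p_m}{1-p_{m-i}}\,\psi_{m-i}(v)\,(a_j,Y_nX_{m-i}).$$

We have $m-i\equiv n-j\equiv n+j\pmod 2$. So in both cases the induction hypothesis gives
$$(u,Y_nX_m)=\pi^{\binom N2}p^{1-N}(1-p_m)\,\psi_{n+j}(v)\psi_n(a_j).$$
By (12), this is (17).

**Step 5: the series $F=(P|P)=\zeta(P(t))$.** Step 1 gives $\phi(L_{m,n})=p^{1-N}(1-p_n^{N+1})\tau^N$. Applying $\phi$ to (10) with $n=1$ shows that, for $z=\pi p$,
$$\frac{F(t)}{F(zt)}=\sum_jG_j(z)t^j=\begin{cases}\dfrac1{(1-t)(1-zt)}&(\pi=1),\\[3mm]\dfrac{(1+t)(1-zt)}{(1+t^2)(1+z^2t^2)}&(\pi=-1).\end{cases}$$
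The unique solution with constant term $1$ is (11), respectively (7). The series (7) satisfies this equation for both $z=p$ and $z=-p$. Hence (13) and (14) with $g=P$ are the relations (D3). ∎

In particular, the real factors (6) are valid for all three rank-two algebras.

## 5. Proof of Theorem 1

Now $\pi=-1$ and $\ell$ is arbitrary. For generic $\omega$ put $H=B^0_\omega$. By Lemma 1, $H$ consists of the elements of $\bigoplus B_{n\delta}$ orthogonal to $B_\beta B$ for all $\beta\in\Phi$ with $\omega(\beta)>0$. This set of roots is the same for all generic $\omega$, so $H$ is too. For $\ell=1$, only Step 4 below is needed.

**Step 1: the elements $x_*$ and $y_j$.** Say that a word occurs in $u$ if it pairs nontrivially with $u$. Passing from $u$ to $[u,x_i]_\chi$ inserts $x_i$ into each occurring word $w'w''$, with a factor proportional to $1-\chi(w',x_i)^2$. For $[x_i,u]_\chi$ the factor is proportional to $1-\chi(w'',x_i)^2$. So the only word occurring in $x_*$ is $w=x_0^2x_1\cdots x_{\ell-1}x_\ell^2$.

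Let $\phi_\ell$ be the Feigin map of $(x_0,\dots,x_\ell)$. The four brackets in $x_*$ contribute the factors $1-p^2$, $1-p$, $1-p^2$ and $1+p$. Hence
$$\phi_\ell(x_*)=\iota p\,\xi_0^2\xi_1\cdots\xi_{\ell-1}\xi_\ell^2.$$
The monomial $w$ has coefficient $\iota p(1-p^2)^{-\ell-1}$ in the defining expansion of $x_*$, and $(w,w)=(1-p^{-2})(1-p^2)^{\ell+1}$. Lemma 2 now gives $(x_*,x_*)=1-p^2$.

Let $\omega_*$ equal $-1$ on $\alpha_0$, $1$ on $\alpha_\ell$, and $0$ on the other simple roots. Then $x_*,x_1,\dots,x_{\ell-1}$ are primitive in $B^0_{\omega_*}$. Let $A$ be the algebra they generate. For $j<\ell$, let $\phi_j$ be the Feigin map of $A$ for the order
$$(x_*,x_1,\dots,x_{j-1},x_{\ell-1},\dots,x_{j+1},x_j).$$

For any $j\le\ell$, write $(v_0,\dots,v_s)$ for the sequence defining $\phi_j$. Then $x_j=v_s$ and $y_j=v_0\circ\cdots\circ v_{s-1}$. At each step $u\circ v_i$ we have $\chi(u,v_i)=p$, so $v_i\otimes u$ cancels in the coproduct. Therefore every nonzero prefix of $y_j$ in this alphabet contains $v_0$, and
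$$\phi_j(y_j)=\phi_j(v_0\cdots v_{s-1}).$$
Only one monomial in the expansion of $y_j$ starts with $v_0$, so $(y_j,y_j)=(v_0,v_0)$. This is $1-p^2$ for $j<\ell$ and $1+p$ for $j=\ell$. These are the norms required in Section 4.

**Step 2: rank-two subalgebras.** Choose $\omega_j$ vanishing on $\delta$ and $\alpha_j$, and positive on the other $\alpha_i$ with $i\ge1$. For $j<\ell$, choose it close to $\omega_*$. By Step 1, all proper nonzero prefixes of $y_j$ have $\omega_j<0$. So $x_j$ and $y_j$ are primitive in $B^0_{\omega_j}$.

Their two Serre elements are then also primitive. All proper nonzero prefixes of these elements have $\omega_j<0$, so they are semistable for generic $\omega$ close to $\omega_j$. Their weights $\delta_j+2\alpha_j$ and $3\delta_j-2\alpha_j$ are not multiples of roots in $\Phi$ or of $\delta$. Hence they vanish.

Thus $x_j,y_j$ generate a copy of the algebra of Section 4, with the same coproduct and form. Its parameters are $(p,-1)$ for $j=\ell$ and $(p^2,1)$ otherwise.

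A prefix of a coefficient of $P^{(j)}$ either has $\omega_j<0$, or lies in $\mathbb Z\delta_j-\mathbb Z_{\ge0}\alpha_j$. Taking a generic $\omega$ close enough to $\omega_j$ shows that this coefficient lies in $H$. So $P^{(j)}$ is grouplike in $H$, and Proposition 4 gives $(P^{(j)}|P^{(j)})$.

**Step 3: mixed pairings.** Put $\tau_i=\phi_i(y_ix_i)$, and let $P^{(i)}_n$ be the coefficient of weight $n\delta_i$. We claim that
$$\phi_i(u)=(u,P^{(i)}_n)\,\tau_i^n\tag{18}$$
for all $u\in H$ of weight $n\delta_i$ in the domain of $\phi_i$.

Since $\omega_i$ is a limit of generic maps, $H\subset B^0_{\omega_i}$. By Lemma 1, the weight space $n(\delta_i-\alpha_i)$ of $B^0_{\omega_i}$ is one-dimensional. So the component of $\Delta u$ with right weight $n\alpha_i$ is $c(u)\,y_i^n\otimes x_i^n$ for a scalar $c(u)$.

By Lemma 2, the left side of (18) is a fixed multiple of $c(u)$. So is the right side. Indeed, by Lemmas 1 and 2 in rank two, $y_i^nx_i^n$ is a nonzero multiple of $P^{(i)}_n$ plus products beginning with some $X_m$, and these products are orthogonal to $H$. On the imaginary algebra of $(x_i,y_i)$ the two sides agree and are not identically zero. This proves (18).

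Let $j<\ell$, and let either $i=\ell$ or $i<j$. Write $\xi_k=\phi_i(x_k)$. If $\xi_k\phi_i(u)=p\,\phi_i(u)\xi_k$, then $\phi_i(u\circ x_k)=\phi_i(u)\xi_k$. If the commutation factor is $p^{-1}$, then $\phi_i(u\circ x_k)=0$. Applying this rule along the definition of $y_j$ gives four cases.

- For $i=\ell$ and $j<\ell-1$, the step adjoining $x_{\ell-1}$ gives $\phi_i(y_j)=0$.
- For $i<\ell$ and $j>i+1$, the step adjoining $x_{i+1}$ gives $\phi_i(y_j)=0$.
- For $(i,j)=(\ell,\ell-1)$, we get $\phi_i(y_jx_j)=\phi_\ell(x_*)\xi_1\cdots\xi_{\ell-1}=\iota p\,\tau_\ell^2$.
- For $j=i+1$, we get $\phi_i(y_jx_j)=\xi_*\xi_1\cdots\xi_i\,\xi_{\ell-1}\cdots\xi_{i+1}=p\,\tau_i$.

Put $c=0,\,0,\,\iota p,\,p$ respectively. In the last two cases $\xi_j$ commutes with $\tau_i$, because one neighbour of $j$ precedes it in the defining order and the other follows it. So in every case $\phi_i(x_j)$ and $\phi_i(y_j)$ commute. Hence $\phi_i$ kills the vectors $X_m$, $m\ge1$, of the pair $(x_j,y_j)$.

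By (5) and (18), the series $G=(P^{(i)}|P^{(j)})$ satisfies $G(t)=(1+ct^2)G(pt)$. Therefore
$$(P^{(i)}|P^{(j)})=\exp\Big(-\sum_k\frac{(-c)^k}{k(1-r)}t^{2k}\Big).\tag{19}$$

**Step 4: a model for $H$.** Let $\mathcal A=\Lambda\otimes\Bbbk[b_{j,k}]$, where the $b_{j,k}$ are now abstract primitive variables of degree $2k$. On the polynomial factor take the Hopf form with
$$(b_{j,k},b_{j,k})=\frac{1+r}{k(1-r)},\qquad(b_{j,k},b_{j\pm1,k})=-\frac{(-p)^k}{k(1-r)},$$
and all other pairings of generators zero. After multiplication by $k(1-r)$, this tridiagonal matrix has leading minors $(1-r^{n+1})/(1-r)$. Cramer's rule shows that the inverse of the original matrix is $N^{(k)}$. The elements $w_k$ of §2.3 satisfy
$$(w_k,b_{j,k})=-\delta_{j,\ell-1}\frac{(-\iota p)^k}{k(1-r)},\qquad(w_k,w_k)=\frac{(-1)^k}k\Big(\frac r{1-r}-\frac{r^\ell}{1-r^\ell}\Big).$$

On $\Lambda$ take the form of Lemma 3 with
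$$c_k=\frac{(2(-1)^k-1)r}{k(1-r)}-(w_k,w_k)=\frac1k\Big(\frac{((-1)^k-1)r}{1-r}+\frac{(-1)^kr^\ell}{1-r^\ell}\Big).$$
The number $1+c_k(z_k,z_k)_0$ is $1$ for odd $k$, and $(1+r^\ell)/(1-r^\ell)$ for even $k$. So Lemma 3 applies, and its constants $d_k$ are those of Theorem 1. Give $\mathcal A$ the product form, which is nondegenerate.

The coefficients of the grouplike series
$$\tilde P^{(j)}=\exp\sum_kb_{j,k}t^{2k}\quad(j<\ell),\qquad\tilde P^{(\ell)}=e(t)\exp\sum_kw_kt^{2k}$$
generate $\mathcal A$. By (7), (11) and (19), $(\tilde P^{(i)}|\tilde P^{(j)})=(P^{(i)}|P^{(j)})$ for all $i,j$. So corresponding monomials in $\mathcal A$ and in $H$ have the same Gram matrix.

In degree $n$ this matrix has rank $\dim\mathcal A_n$, which equals $\dim H_n$ by (F1). Hence the monomials span $H$. In both algebras their linear relations are exactly the kernel of the Gram matrix. Therefore $\tilde P^{(j)}\mapsto P^{(j)}$ defines an isometric Hopf isomorphism $\mathcal A\to H$. With Lemma 1, this proves (a).

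In $U\otimes U$ we have $(u\otimes\bar v)(u_1\otimes\bar v_1)=uu_1\otimes\overline{vv_1}$ whenever $u_1$ and $v_1$ have the same parity. By Lemma 1, $\Theta$ is therefore the ordered product of the contributions of the slope algebras. The real contributions are the $\Theta_\beta$. The contribution of $H\cong\mathcal A$ is $\Theta_{\rm im}$, by Lemma 3 and the exponential formula for the canonical element of a polynomial Hopf algebra. Formula (6) follows from (9). This proves (b). ∎

## 6. Proof of Theorem 2

Here $\ell=1$ and $\pi=-1$. Thus $\kappa=1-p^2$ and $P_1=a$. By (3), $a^2=z_1$ is primitive and central in $H$.

Extend $X_m$ and $Y_n$ to all integer indices by requiring (8). Equivalently,
$$X_{-n}=\pi^{\binom{n+1}2}p^nC^{-n}\bar Y_nK .$$
We first verify (D1)–(D5) in $U$. Their barred versions then hold as well.

**(D1) and (D2).** Relation (D1) follows from Theorem 1(a). For $u,w\in H$, formula (1) pairs prefixes, of height $\le0$, with suffixes, of height $\ge0$. So only the coproduct of $H$ contributes. Taking $u=P_m$ and $w=P_n$ gives (D2). In the same way, $[\bar a,a]$ is central, and $[\bar a^2,P_n]$ is $P_{n-2}$ times a central element independent of $n$.

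**Shifting the indices.** Put $D=[a,\cdot\,]$ and $\bar D=[\bar a,\cdot\,]$. These operators anticommute, since $[\bar a,a]$ is central. We claim that for all integers $m,n$,
$$DX_m=(1-p_m)X_{m+1},\quad\bar DX_m=\pi(1-p_m^{-1})CX_{m-1},\quad DY_n=-\pi^n(1-p_n)Y_{n+1}.\tag{20}$$
The second formula at $m=-n$ is equivalent to the bar of the third. The defining relations of $U$ give
$$[\bar y,a]=-(1-\pi p)CK^{-1}x,\qquad[\bar x,a]=(1-p)yK^{-1}.$$
Together with (4), these prove the first formula for $m\ge-1$ and the second for $m\le0$. The identity $D\bar DX_m=-\bar DDX_m$ then extends the first formula downward and the second upward, by induction. In particular,
$$D^2X_m=\kappa X_{m+2},\qquad D^2Y_n=-\kappa Y_{n+2}.$$

**(D3).** The even derivation $\bar D^2$ sends $X_m$ and $Y_m$ to invertible central multiples of $X_{m-2}$ and $Y_{m-2}$. The multiples do not depend on $m$. Let $Z_{n,m}$ be the difference of the two sides of either relation in (D3). Then
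$$\bar D^2Z_{n,m}=\gamma Z_{n,m-2}+\gamma'Z_{n-2,m},$$
with $\gamma,\gamma'$ central and $\gamma$ invertible. Proposition 4 and downward induction on $m$ prove (D3).

**(D4).** Let $m\ge0$. By Step 1 of Section 4, the only term that could violate semistability of $W_{m,m}$ is $X_m\otimes X_{m+1}$. Its coefficient is $1-p\chi(X_{m+1},X_m)=0$. The weight $(2m+1)\delta+2\alpha_1$ is not a multiple of a root, so $W_{m,m}=0$.

The same argument with suffixes gives $Y_{n+1}Y_n=pY_nY_{n+1}$ for $n\ge1$. Its bar is $W_{m,m}=0$ for $m\le-2$. Finally, $W_{-1,-1}=0$ is the relation $[\bar y,x]=0$.

Put $S_{m,n}=W_{m,n}+W_{n,m}$. Then $D^2S_{m,n}=\kappa(S_{m+2,n}+S_{m,n+2})$. Induction on $|m-n|$ gives $S_{m,n}=0$ for $m\equiv n\pmod2$. The second relation of (D4) follows by applying $D$, because
$$DW_{m,n}=\pi^m(1-p_{n+1})W_{m,n+1}+(1-p_{m+1})W_{m+1,n}.$$

**(D5).** Let $E$ be $X_m$ with $m\ge0$, or $Y_n$ with $n\ge1$. No proper nonzero prefix of $E$ is also a suffix, by Step 1 of Section 4. So (1) gives $[\bar E,E]=(E,E)(k_E^{-1}-k_E)$. With (8) and (9), this becomes
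$$L_{m,-m}=p(1-p_m)(1-K^2C^{2m})\qquad(m\in\mathbb Z).$$
This is the case $N=0$. By (20),
$$DL_{m,n}=\pi^n\big((1-p_m)L_{m+1,n}-(1-p_n)L_{m,n+1}\big),\qquad D^2L_{m,n}=\kappa(L_{m+2,n}-L_{m,n+2}).$$
The first identity with $m+n=0$ shows that every $L_{m,1-m}$ equals $L_{0,1}=\kappa P_1$. This is the case $N=1$.

Suppose that (D5) holds for $N$. Since $a^2$ commutes with $H$ and $K$, the second identity shows that $L_{m,N+2-m}$ depends only on $m$ modulo $2$. Formula (10) covers $m=0$ and $m=1$. So (D5) holds for $N+2$.

**The relations are complete.** Let $\mathcal D$ be the algebra presented in Theorem 2. We have constructed a homomorphism $\mathcal D\to U$. By its definition, $\mathcal D$ has a bar involution. In $\mathcal D$ put $x=X_0$ and $y=Y_1$. The defining relations of $U$ hold for these elements, as follows.

- (D5) at $(m,n)=(0,0)$ and $(-1,1)$ gives $[\bar x,x]$ and $[\bar y,y]$.
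- $W_{-1,-1}=0$ and its bar give $[\bar y,x]=[\bar x,y]=0$.
- (D5) at $(0,1)$ gives $P_1=a$, and (D3) at $n=1$ gives (4).
- $W_{0,0}=0$ and the bar of $W_{-2,-2}=0$ are then the two Serre relations for $x,y$. Their bars are the Serre relations for $\bar x,\bar y$.

With (D1), this gives a homomorphism $U\to\mathcal D$ whose image is stable under the bar. By (4) and (8), the image contains every $X_m$ and $\bar X_m$. Relation (D5) at $n=1$ gives the recursion (5), so the image contains every $P_n$ and $\bar P_n$. Hence the map is surjective. The composite $U\to\mathcal D\to U$ fixes the generators, so both maps are isomorphisms. ∎

## References

- [BCP] J. Beck, V. Chari, A. Pressley, *An algebraic characterization of the affine canonical basis*, Duke Math. J. 99 (1999).
- [Be] A. Berenstein, *Group-like elements in quantum groups, and Feigin's conjecture*, arXiv:q-alg/9605016.
- [BKM] G. Benkart, S.-J. Kang, D. Melville, *Quantized enveloping algebras for Borcherds superalgebras*, Trans. AMS 350 (1998).
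- [Da] I. Damiani, *La R-matrice pour les algèbres quantiques de type affine non tordu*, Ann. Sci. ENS 31 (1998); *The R-matrix for (twisted) affine quantum algebras*, in Representations and Quantizations (2000).
- [EK] A. P. Ellis, M. Khovanov, *The Hopf algebra of odd symmetric functions*, Adv. Math. 231 (2012), arXiv:1107.5610.
- [K] V. G. Kac, *Infinite-dimensional algebras, Dedekind's η-function, classical Möbius function and the very strange formula*, Adv. Math. 30 (1978).
- [KKO] S.-J. Kang, M. Kashiwara, S.-j. Oh, *Supercategorification of quantum Kac–Moody algebras II*, arXiv:1303.1916.
- [KLT] S. M. Khoroshkin, J. Lukierski, V. N. Tolstoy, *Quantum affine (super)algebras $U_q(A_1^{(1)})$ and $U_q(C(2)^{(2)})$*, arXiv:math/0005145.
- [KT] S. M. Khoroshkin, V. N. Tolstoy, *Universal R-matrix for quantized (super)algebras*, Comm. Math. Phys. 141 (1991).
- [Li1] F. Li, *On the structure of quantum affine superalgebra $U_v(A(0,2)^{(4)})$*, arXiv:2410.04502.
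- [Li2] F. Li, dissertation with the same title, Philipps-Universität Marburg (2025).
- [LMY] F. Li, M. Maruyama, H. Yamane, *Universal R-matrix of double parameter quantum affine algebra $U_{q,Q}(\widehat{sl}_2)$*, arXiv:2603.27925.
- [N] A. Neguț, *Shuffle algebras for quivers and R-matrices*, J. Inst. Math. Jussieu 22 (2023).
- [Re] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).
- [T] P. Terwilliger, *The alternating PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$*, J. Math. Phys. 60 (2019).
- [TK] V. N. Tolstoy, S. M. Khoroshkin, *The universal R-matrix for quantum untwisted affine Lie algebras*, Funct. Anal. Appl. 26 (1992).
- [XZ] Y. Xu, R. B. Zhang, *Quantum correspondences of affine Lie superalgebras*, arXiv:1607.01142; *Drinfeld realisations of quantum affine superalgebras*, arXiv:1611.06449.
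- [Y] H. Yamane, *Quantized enveloping algebras associated with simple Lie superalgebras and their universal R-matrices*, Publ. RIMS 30 (1994).
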